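\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath, amsthm, amssymb, mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\newcommand{\ft}{{\mathcal{F}}}

\begin{document}

\title{Periodic quotients and holomorphic phase retrieval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Liehr's theorem on phase retrieval from parallel
lines: in a vector space of entire functions that contains $e^{\xi z}$ for all
$\xi \neq 0$, the modulus on $e^{i\theta}(\R+i\Lambda)$ determines each
function up to a constant phase exactly when no arithmetic progression contains
$\Lambda$. The proof shows that two functions with equal modulus on two
parallel lines have a periodic quotient. It needs only the identity theorem and
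division with remainder, and avoids factorization theorems, zero counting and
equidistribution. The method also covers functions that are holomorphic only in
a strip or a half-plane.
\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{General statement}

\emph{Holomorphic phase retrieval} is the task of recovering a holomorphic
function from its modulus on part of its domain. A constant phase factor cannot
be seen in such data, so we write $F \sim H$ when $F=\tau H$ for some
$\tau \in \C$ with $|\tau|=1$. Given a class $\ft$ of holomorphic functions on
a domain $\Omega$, a set $\mathcal U \subseteq \Omega$ is called a
\emph{uniqueness set for the phase retrieval problem in} $\ft$ when all
$F,H \in \ft$ satisfy
$$
|F|=|H| \text{ on } \mathcal U \implies F \sim H.
$$

Unions of parallel lines have received particular attention because of the
Gabor transform. Alaifari and Wellershoff \cite{AW} found that equally spaced
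lines never suffice in that setting. On the positive side, three parallel lines
whose distances have irrational ratio form a uniqueness set for entire
functions. This is proved by Wellershoff in \cite{Wlines}, and the finite order
case is attributed to Jaming in \cite{Liehr}. Arbitrary families of parallel
lines were settled by Liehr \cite[Theorem 1.1]{Liehr}. The proofs in
\cite{Liehr,Wlines} split each function into a product over its zeros and a
zero-free factor, and treat the two parts by separate arguments. This suggests
a question.

\begin{quote}
\emph{Can the arithmetic condition on the lines be read off directly from the
two functions, without factorizing them or comparing their zeros?}
\end{quote}

We show that it can, and obtain a short proof of Liehr's theorem in its full
generality. Below, vector spaces are complex, and an arithmetic progression is
any set $a\Z+b$ with $a,b \in \R$, the value $a=0$ included.

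\begin{theorem}[Liehr]\label{thm:main}
Suppose that $\ft$ is a vector space of entire functions which contains
$z \mapsto e^{\xi z}$ for each $\xi \in \C \setminus \{0\}$. For
$\theta \in \R$ and $\Lambda \subseteq \R$, the following are equivalent.
\begin{enumerate}
\item The set $e^{i\theta}(\R+i\Lambda)$ is a uniqueness set for the phase
retrieval problem in $\ft$.
\item No arithmetic progression contains $\Lambda$.
\end{enumerate}
\end{theorem}

The idea fits in one formula. If $|F|=|H|$ on $\R+i\Lambda$ and $H \neq 0$,
then the meromorphic function $Q=F/H$ satisfies
$$
Q(z+2i\lambda) = 1 \big/\, \overline{Q(\bar z)}, \quad \lambda \in \Lambda.
$$
The right-hand side does not involve $\lambda$. Hence $2i(\lambda-\mu)$ is a
period of $Q$ for all $\lambda,\mu \in \Lambda$. Unless $Q$ is constant, these
periods are integer multiples of a single number.

\subsection{Comparison with earlier proofs}

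The only earlier proof of the full theorem known to us is the one in
\cite{Liehr}. It first uses Weyl's equidistribution theorem and a common
denominator argument to show that a certain set of fractional parts is
infinite. It then takes Weierstrass factorizations of $F$ and $H$ and
distinguishes two cases. If the zeros agree, reflection is applied to a
logarithm of $F/H$. If they differ, a lemma of Wellershoff on multiplicities
\cite[Lemma 2]{Wsampling} gives a contradiction. The proof for three lines in
\cite{Wlines} also has two stages: it matches the zeros by means of Kronecker's
theorem, and then turns to the zero-free factors.

We keep the reflection but apply it to $F/H$ itself, with zeros and poles
allowed. No logarithm has to exist, so the factorization, the multiplicities
and the case distinction all disappear. Working with the group of all vertical
periods then reduces the arithmetic to one division with remainder. The tools
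are classical; our contribution is the observation that they suffice.

\subsection{Strips and half-planes}

The argument uses only the quotient, and the quotient may continue to the whole
plane even when $F$ and $H$ do not. This gives the following extension, which
is proved in Section \ref{sec:strip} and is not needed for Theorem
\ref{thm:main}.

\begin{theorem}\label{thm:strip}
Let $I$ be a nonempty open interval, possibly unbounded, and let
$\Lambda \subseteq I$. Suppose that $\ft$ is a vector space of holomorphic
functions on $\R+iI$ which contains $z \mapsto e^{\xi z}$ for each
$\xi \in \C \setminus \{0\}$. Then $\R+i\Lambda$ is a uniqueness set for the
phase retrieval problem in $\ft$ exactly when no arithmetic progression
contains $\Lambda$.
\end{theorem}

\section{Proof of Theorem \ref{thm:main}}

We use the identity theorem in the following form: the zeros of a meromorphic
function on a domain cannot accumulate in that domain, unless the function is
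identically zero. For $Q$ meromorphic on $\C$, put
$$
P(Q) \coloneqq \{ t \in \R : Q(\,\cdot + 2it) = Q \}.
$$
This is an additive subgroup of $\R$. The first lemma is a textbook fact about
periods (compare \cite[Chapter 7]{Ahlfors}), and we include its proof.

\begin{lemma}\label{lma:cyclic}
If $Q$ is meromorphic on $\C$ and not constant, then $P(Q)=a\Z$ for some
$a \geq 0$.
\end{lemma}

\begin{proof}
Take a point $w$ that is not a pole of $Q$. The zero of $Q-Q(w)$ at $w$ is
isolated, so there is $\delta>0$ with $Q(w+2it) \neq Q(w)$ for $0<|t|<\delta$.
Distinct elements of the group $P(Q)$ are therefore at least $\delta$ apart.
Thus either $P(Q)=\{0\}$, or $P(Q)$ has a least positive element $a$. In the
latter case, for $t \in P(Q)$ the remainder $t-\lfloor t/a \rfloor a$ lies in
$P(Q) \cap [0,a) = \{0\}$, and so $P(Q)=a\Z$.
\end{proof}

The second lemma is Schwarz reflection in two lines. For a single line, the
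identity $F(z)\overline{F(\bar z)} = H(z)\overline{H(\bar z)}$ is a standard
tool in phase retrieval, see for instance \cite{McDonald}. Mallat and
Waldspurger \cite{MW} and Wellershoff \cite{Wsampling} observed that two
parallel lines make the difference of the zero multiplicities periodic. For
$Q=e^A$ with $A$ entire, the lemma is contained in \cite[Lemma 2.2]{Liehr}.
Passing to the quotient $F/H$ is also a familiar step. It is used by Perez
\cite{Perez}, and by Chalendar and Partington \cite{CP}, who among other things
reflect the zeros and poles of a rational function that is unimodular on two
parallel lines.

\begin{lemma}\label{lma:period}
Let $\lambda,\mu \in \R$. If $Q$ is meromorphic on $\C$ and $|Q|=1$ on both
$\R+i\lambda$ and $\R+i\mu$, then $\lambda-\mu \in P(Q)$.
\end{lemma}

\begin{proof}
The function $z \mapsto Q(z+2i\lambda)\overline{Q(\bar z)}$ is meromorphic. At
$z=x-i\lambda$ with $x \in \R$, its value is $|Q(x+i\lambda)|^2=1$. The
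identity theorem gives
\begin{equation}\label{eq:reflection}
Q(z+2i\lambda)\,\overline{Q(\bar z)} = 1
\end{equation}
as meromorphic functions on $\C$. The same holds with $\mu$ in place of
$\lambda$, so $Q(\,\cdot+2i\lambda)=Q(\,\cdot+2i\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The substitution $z \mapsto e^{i\theta}z$ preserves the hypothesis on $\ft$, so
we take $\theta=0$.

\textbf{Step 1: necessity.} Let $\Lambda \subseteq a\Z+b$. Since
$\{b\} \subseteq \Z+b$, we may take $a \neq 0$. Put
$$
E(z) = e^{\pi(z-ib)/a}, \qquad F=E^2+iE, \qquad H=E^2-iE.
$$
Then $F,H \in \ft$. On $\R+i\Lambda$ the function $E$ is real, so there
$H=\overline F$ and $|F|=|H|$. At the point $i(b+a/2)$ we have $E=i$, hence
$F=-2$ and $H=0$. Thus $F \not\sim H$.

\textbf{Step 2: sufficiency.} Assume that no arithmetic progression contains
$\Lambda$. Then $\Lambda$ is nonempty, and we fix $b \in \Lambda$. Let
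$F,H \in \ft$ satisfy $|F|=|H|$ on $\R+i\Lambda$. If $H=0$, then $F$ vanishes
on a line, so $F=0$. Otherwise $Q=F/H$ is meromorphic. On $\R+i\Lambda$ we have
$|Q|=1$ away from the isolated zeros of $H$, and by continuity at those zeros
as well. Lemma \ref{lma:period} gives
$$
\Lambda \subseteq P(Q)+b.
$$
If $Q$ were not constant, the right-hand side would be an arithmetic
progression by Lemma \ref{lma:cyclic}. So $Q$ is a constant of modulus one,
that is, $F \sim H$.
\end{proof}

\begin{remark}
The pair in Step 1 is a variant of the sums of two exponentials used in
\cite{AW,Liehr}. For $a=1$ and $b=0$, the quotient $H/F$ appears, up to sign,
as an example in \cite{CP}.
\end{remark}

\section{Proof of Theorem \ref{thm:strip}}\label{sec:strip}

The only additional step is to read \eqref{eq:reflection} as a rule for
continuing $Q$.

\begin{proof}[Proof of Theorem \ref{thm:strip}]
For necessity, restrict the pair from Step 1 to $\R+iI$. The restrictions are
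still inequivalent, by the identity theorem.

For sufficiency, assume that no arithmetic progression contains $\Lambda$, so
that $\Lambda$ has at least two points. Let $F,H \in \ft$ satisfy $|F|=|H|$ on
$\R+i\Lambda$. As in Step 2, we may assume $H \neq 0$, and then $Q=F/H$ has
modulus one on $\R+i\Lambda$. Meromorphic continuations of $Q$ to larger
horizontal strips agree on their overlaps. Hence there is a largest open
interval $J \supseteq I$ such that $Q$ continues meromorphically to $\R+iJ$. We
denote the continuation by $Q$ as well.

For $\lambda \in \Lambda$, the function
$$
z \mapsto 1 \big/\, \overline{Q(\bar z+2i\lambda)}
$$
is meromorphic on $\R+i(2\lambda-J)$. It equals $Q$ on $\R+i\lambda$, and
therefore on the whole intersection of the two strips. Maximality of $J$ gives
$2\lambda-J \subseteq J$, so $J$ is symmetric about $\lambda$. An interval with
two centers of symmetry is invariant under a nonzero translation, and thus
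$J=\R$. Lemmas \ref{lma:cyclic} and \ref{lma:period} now show, exactly as in
Step 2, that $Q$ is a constant of modulus one.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Ahlfors}
L.~V. Ahlfors.
\newblock \emph{Complex Analysis}.
\newblock McGraw-Hill, third edition, 1979.

\bibitem{AW}
R.~Alaifari and M.~Wellershoff.
\newblock Phase retrieval from sampled Gabor transform magnitudes:
counterexamples.
\newblock \emph{J. Fourier Anal. Appl.}, 28, 2022. arXiv:2010.01078.

\bibitem{CP}
I.~Chalendar and J.~R. Partington.
\newblock Phase retrieval on circles and lines.
\newblock arXiv:2403.16255, 2024.

\bibitem{Liehr}
L.~Liehr.
\newblock Arithmetic progressions and holomorphic phase retrieval.
\newblock arXiv:2308.05722, 2023.

\bibitem{MW}
S.~Mallat and I.~Waldspurger.
\newblock Phase retrieval for the Cauchy wavelet transform.
\newblock \emph{J. Fourier Anal. Appl.}, 21(6):1251--1309, 2015.

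\bibitem{McDonald}
J.~N. McDonald.
\newblock Phase retrieval and magnitude retrieval of entire functions.
\newblock \emph{J. Fourier Anal. Appl.}, 10(3):259--267, 2004.

\bibitem{Perez}
R.~Perez~III.
\newblock A note on the phase retrieval of holomorphic functions.
\newblock \emph{Canad. Math. Bull.}, 64(4):779--786, 2021.

\bibitem{Wlines}
M.~Wellershoff.
\newblock Phase retrieval of entire functions and its implications for Gabor
phase retrieval.
\newblock arXiv:2202.03733, 2022.

\bibitem{Wsampling}
M.~Wellershoff.
\newblock Sampling at twice the Nyquist rate in two frequency bins guarantees
uniqueness in Gabor phase retrieval.
\newblock arXiv:2206.03946, 2022.

\end{thebibliography}

\end{document}
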